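\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Finite part of operator K-theory for finitely embeddable groups:
a proof by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent Abstract:} Weinberger and Yu proved that, in a group finitely
embeddable into Hilbert space, nontrivial torsion elements of different orders
give classes in the K-theory of the maximal group $C^*$-algebra which are
independent modulo the image of the assembly map. Their proof rests on the
strong Novikov conjecture for coarsely embeddable groups. In this paper, we
prove their theorem without that result. We detect the classes directly, by
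integrating a Chern--Weil form over a finite dimensional space.

\section{Introduction}

The aim of this paper is to give an elementary proof of the lower bound of
Weinberger and Yu \cite{WY} for the operator K-theory of a group with torsion.
This bound is the source of their estimates for the structure group of a
manifold and for the space of positive scalar curvature metrics.

For the group algebra $\mathbb{C}G$, such a bound is easy. Each $g\in G$ gives
a trace $\tr_g$ on $\mathbb{C}G$, the sum of the coefficients over the
conjugacy class of $g$, and these traces distinguish the relevant idempotents.
The difficulty is that $\tr_g$ need not be continuous in the $C^*$-norm. Gong
\cite{Go} and Samurka\c{s} \cite{Sa} extend it to a smooth subalgebra, but need
the conjugacy class to have polynomial growth. Weinberger and Yu pass instead
to the group algebra over the Schatten class operators, compare the algebraic
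and analytic assembly maps, and invoke the injectivity of the Baum--Connes map
for coarsely embeddable groups \cite{Y,STY}. We know of no earlier proof of the
full theorem which avoids this injectivity theorem.

We turn to the precise statements. All groups are countable. We write $C^*(G)$
and $C^*_r(G)$ for the maximal and reduced $C^*$-algebras of $G$, and
$$\mu: K_0^G(EG)=K_0(BG)\rightarrow K_0(C^*(G))$$
for the assembly map. An element $g$ of finite order determines the projection
$$p_g=\frac{1}{|\langle g\rangle|}\sum_{a\in\langle g\rangle}a .$$
The classes $[p_g]$ with $g\neq e$ generate the finite part of $K_0(C^*(G))$.

\begin{defi}
A map $f$ from $G$ to a Hilbert space is a coarse embedding if
$\sup_x|f(xa)-f(x)|<\infty$ for each $a\in G$, and if for each $R>0$ only
finitely many $a\in G$ satisfy $\inf_x|f(xa)-f(x)|\leq R$.
\end{defi}

\begin{defi}[\cite{WY}]
$G$ is finitely embeddable into Hilbert space if every finite set
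$F\subseteq G$ has a map $\phi$ to a coarsely embeddable group which preserves
the orders of torsion elements and satisfies $\phi(xy)=\phi(x)\phi(y)$ whenever
$x,y,xy\in F$.
\end{defi}

The following is the main theorem of Weinberger and Yu \cite[Theorem 1.4]{WY}.

\begin{theo}\label{main}
Let $G$ be finitely embeddable into Hilbert space, and let $g_1,\dots,g_n$ be
nontrivial elements with distinct finite orders. Then

\noindent (1) the subgroup of $K_0(C^*(G))$ generated by
$[p_{g_1}],\dots,[p_{g_n}]$ has rank $n$;

\noindent (2) this subgroup meets the image of $\mu$ only in $0$.
\end{theo}

We derive it from the next result, which says that the traces $\tr_g$,
continuous or not, respect all relations among these projections.

\begin{theo}\label{trace}
Let $G$ be coarsely embeddable, and let $g,g_1,\dots,g_n$ be elements of finite
order, the identity being allowed. If $c_i$ are integers with
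$\sum c_i[p_{g_i}]=0$ in $K_0(C_r^*(G))$, then $\sum c_i\tr_g(p_{g_i})=0$.
\end{theo}

Theorem \ref{trace} also follows from \cite{STY}; our contribution is the
direct proof. A relation in K-theory is witnessed by one path of projections
$P_s$. After shrinking the embedding $f$, this path almost commutes with the
family $B$ of Bott projections centered at the points $f(x)$. Compressing $B$
by $P_s$ gives a homotopy of Chern--Weil forms. We write down an integral which
vanishes on the resulting exact form and computes $\tr_g$ at both ends of the
path. Since only one path is involved, a finite dimensional subspace of Hilbert
space suffices.

No Dirac element, groupoid, equivariant KK-theory or algebraic assembly map is
needed. Apart from Stokes' theorem and basic facts about K-theory and homology,
we quote only three permanence properties of coarse embeddability, stated in
Section 2.

Several ingredients are borrowed. Pairing Lipschitz maps to Euclidean space
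with the Bott class is the method of Connes, Gromov and Moscovici \cite{CGM},
and rescaling a coarse embedding for this purpose is due to Yu \cite{Y}.
Interpolating between the translates of an embedding comes from
\cite{H,STY,KY}. Kasparov and Yu \cite{KY}, and recently Tian and Yu \cite{TY},
also dispense with the Dirac element, but use proper $C^*$-algebras and
equivariant KK-theory. Our integral is built from Milnor's join \cite{Mi} and
the forms of Weil's proof of the de Rham theorem \cite{We}, and is modeled on
the Hopf trace formula. Lemma \ref{bott} is the usual fixed point computation
\cite{AS}. Lemma \ref{kill} is the argument of Mather \cite{Ma} and Baumslag,
Dyer and Heller \cite{BDH}; acyclic groups were combined with assembly maps in
\cite{BCM}.

In Section 2, we reduce Theorem \ref{main} to Theorem \ref{trace}. In Section
3, we construct the integral. In Section 4, we use it to prove Theorem
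\ref{trace}.

\section{Finite part of K-theory under change of group}

In this section, we deduce Theorem \ref{main} from Theorem \ref{trace}.

We use the following standard facts. The map $\mu$ is natural for all group
homomorphisms and sends the class of a point to $[1]=[p_e]$. Its source and
target commute with direct limits of groups, because the nerve and the maximal
$C^*$-algebra do. The Chern character is a natural isomorphism
$K_0(BG)\otimes\mathbb{Q}\cong\bigoplus_jH_{2j}(G;\mathbb{Q})$. We also use the
result of Dadarlat and Guentner \cite{DG} that coarse embeddability passes to
finite direct products, to increasing unions, and from a group $N$ to any
semidirect product $N\rtimes\mathbb{Z}$. That result involves no K-theory.

\begin{lem}\label{kill}
Let $G$ be coarsely embeddable and $k\geq0$. There is a coarsely embeddable
group $G_k\supseteq G$ such that
$H_j(G;\mathbb{Q})\rightarrow H_j(G_k;\mathbb{Q})$ is zero for $0<j\leq k$.
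\end{lem}
\begin{proof}
Put $G_0=G$, and suppose that $L=G_{k-1}$ has been constructed. Let $N$ be the
group of sequences $\mathbb{Z}\rightarrow L$ which are trivial near $-\infty$
and constant near $+\infty$. It is an increasing union of finite powers of $L$.
Hence $G_k=N\rtimes\mathbb{Z}$, with the shift action, is coarsely embeddable.

For $x\in L$, let $\iota(x)$ be the sequence with $x$ in position $0$, and
$\sigma(x)$ the sequence with $x$ in all positive positions, the other entries
being $e$. We include $L$ in $G_k$ by $\iota$. The map
$(x,x')\mapsto\iota(x)\sigma(x')$ is a homomorphism on $L\times L$, and its
restriction to the diagonal is conjugate to $\sigma$ by the shift. Let
$u\in H_k(L;\mathbb{Q})$ come from $G$. By the K\"unneth formula for
$G\times G$ and the induction hypothesis, the diagonal sends $u$ to
$u\otimes1+1\otimes u$. So $\iota_*u+\sigma_*u=\sigma_*u$, that is,
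$\iota_*u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{trace}]
Both parts follow if we show that a relation
\begin{equation}\label{rel}
\sum c_i[p_{g_i}]=\mu(\xi),\qquad c_i\in\mathbb{Z},\quad \xi\in K_0(BG),
\end{equation}
forces all $c_i$ to vanish.

Exhaust $G$ by increasing finite sets $F_k$ containing every
$\langle g_i\rangle$. Let $\Gamma_k$ be the group with generators $\bar x$ for
$x\in F_k$, and relations $\bar x\bar y=\overline{xy}$ for $x,y,xy\in F_k$.
Then $\bar g_i$ has the same order as $g_i$, and $G=\varinjlim\Gamma_k$. Hence
a relation (\ref{rel}) with the same $c_i$ holds in some $\Gamma_k$. The map
$\phi$ on $F_k$ given by Definition 1.2 defines a homomorphism from $\Gamma_k$
to a coarsely embeddable group, preserving the orders of the $\bar g_i$. We may
therefore assume that $G$ is coarsely embeddable.

The Chern character of $\xi$ has finitely many nonzero components. After
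enlarging $G$ by Lemma \ref{kill}, we may assume that $l\xi$ is an integer
multiple of the class of a point for some integer $l>0$. Then
$l\sum c_i[p_{g_i}]=c_0[p_e]$ for an integer $c_0$, in $K_0(C^*(G))$ and hence
in $K_0(C_r^*(G))$.

We finish as in \cite{WY}. Suppose that $c_1,\dots,c_n$ are not all zero, and
let $g=g_j$ have the largest order among the $g_i$ with $c_i\neq0$. Then
$\tr_g(p_g)>0$, while $\tr_g(p_h)=0$ for every $h$ of smaller order, including
$h=e$. Theorem \ref{trace} gives $lc_j\tr_g(p_g)=0$, a contradiction.
\end{proof}

\section{An integral associated to a coarse embedding}

In this section, we construct a finite dimensional space $X$ and an integral
for invariant forms on it.

Fix a coarse embedding $f$ of $G$ into a nonzero complex Hilbert space $H$, and
an element $g$ of finite order with centralizer $Z$. Choose a finite set
$F\ni g$ such that $|f(xa)-f(x)|>4$ for all $x\in G$ and $a\notin F$. Put
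$m=|F|$.

We first interpolate between the translates of $f$. Let $J$ be the join of
$m+2$ copies of $G$, numbered $0,\dots,m+1$. We write its points as
$b=(t_i,y_i)_i$, where $y_i\in G$, $t_i\geq0$, $\sum t_i^2=1$, and $y_i$ is
ignored if $t_i=0$. Each simplex is thus an orthant of a sphere, and carries
that smooth structure. The group $Z$ acts on $J$ by left multiplication. Define
$$f_b(x)=|\langle g\rangle|^{-1/2}
\bigl(t_if(y_i^{-1}a^{-1}x)\bigr)_{i,a}\ \in\
\mathcal{H}=\bigoplus_{i=0}^{m+1}\ \bigoplus_{a\in\langle g\rangle}H .$$
Let $g$ act on $\mathcal{H}$ by $(gw)_{i,a}=w_{i,g^{-1}a}$. Then
\begin{equation}\label{equiv}
f_b(gx)=gf_b(x),\qquad f_{zb}(zx)=f_b(x)\quad(z\in Z).
\end{equation}
The number $|f_b(x)-f_b(x')|^2$ is a convex combination of numbers
$|f(hx)-f(hx')|^2$ with $h\in G$. So every upper or lower bound on
$|f(xa)-f(x)|$ which is uniform in $x$ also holds for $f_b$. Similarly
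$|f_b(x)|\rightarrow\infty$ as $x\rightarrow\infty$, uniformly on each simplex.

Let $\mathcal{H}^g$ be the subspace fixed by $g$, and put
$$O_x=\{(b,v)\in J\times\mathcal{H}^g:\ |v-f_b(x)|\leq2\}.$$
These sets form a locally finite family over each simplex, and $O_{gx}=O_x$.
By the choice of $F$,
\begin{equation}\label{meet}
O_x\cap O_y\neq\emptyset\quad\Longrightarrow\quad
y\in xF\ \text{ and }\ x^{-1}gx\in F .
\end{equation}

Next we cut down to finite dimensions. Let $T\ni e$ be a set of representatives
of the cosets $Zx$ with $x^{-1}gx\in F$. The map $x\mapsto x^{-1}gx$ is a
bijection from $T$ onto the set of conjugates of $g$ in $F$. So $D=TF$ is
finite. Let $J_0\subseteq J$ be the join of the $m+2$ copies of $D$, and choose
$$R>2+\max\{|f_b(x)|:\ b\in J_0,\ x\in D\}.$$
The vectors $f_b(x)$ of norm at most $R+1$, with $b\in J_0$ and $x\in G$,
involve only finitely many $x$, and so span a finite dimensional space. Choose
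a finite dimensional $g$-invariant complex subspace $V\subseteq\mathcal{H}$
containing them, with $V^g\neq0$. Let $2r$ be the real dimension of $V^g$, let
$W$ be the open ball of radius $R$ about $0$ in $V^g$, and put
$$X=(ZJ_0)\times W,\qquad
U=\{(b,v)\in X:\ |v-f_b(x)|\leq1\text{ for some }x\in G\}.$$
The group $Z$ acts on the first factor of $X$, and $U$ is closed and invariant.
By (\ref{equiv}) and the choice of $V$, for all $(b,v)\in X$ and $x\in G$ we
have
\begin{equation}\label{inV}
v-f_b(x)\in V\qquad\text{or}\qquad|v-f_b(x)|>1 .
\end{equation}
A form on $X$ means a family of smooth complex forms on the products
$\Delta\times W$, for the simplices $\Delta$ of $ZJ_0$, compatible with
restriction to faces.

We now define the integral. Take a smooth function
$\lambda:[0,\infty)\rightarrow[0,1]$ equal to $1$ on $[0,3/2]$ and to $0$ on
$[2,\infty)$. On $J\times V^g$, set
$$\lambda_x(b,v)=\lambda(|v-f_b(x)|),\qquad
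\psi_x=\frac{\lambda_x}{\sum_y\lambda_y+\prod_y(1-\lambda_y)} .$$
Then $\psi_x$ is supported in $O_x$, $\psi_{zx}(zb,v)=\psi_x(b,v)$, and
$\sum_x\psi_x=1$ near $U$. For $y=(y_0,\dots,y_k)\in G^{k+1}$ with $k\leq m$,
define an oriented simplex and a $k$-form by
$$\Delta_y=[y_k,\dots,y_0],\qquad
\omega_y=\psi_{y_k}\,d\psi_{y_{k-1}}\wedge\dots\wedge d\psi_{y_0},$$
where the vertex $y_i$ is taken in the $i$-th copy of $G$. They have three
properties.

\medskip
\noindent (a) If $\omega_y\neq0$, then $y_0\in ZT$ and all $y_i$ lie in $y_0F$,
by (\ref{meet}). So a $Z$-translate of $y$ lies in $D^{k+1}$. In particular
$\Delta_y\times W\subseteq X$, and $\omega_y$ has compact support there by the
choice of $R$.

\noindent (b) If $k=m$, then
$d\omega_y=d\psi_{y_m}\wedge\dots\wedge d\psi_{y_0}=0$, because $m+1$ elements
of $y_0F$ cannot be distinct.

\noindent (c) Near $U$, we have $\sum_{y_i\in G}\omega_y=0$ for $i<k$, and
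$\sum_{y_k\in G}\omega_y=d\omega_{(y_0,\dots,y_{k-1})}$. For $k=0$, the last
sum is $1$.

\medskip
For a $Z$-invariant $2r$-form $\alpha$ on $X$, define
$$I(\alpha)=\sum_{k=0}^m(-1)^kI_k(\alpha),\qquad
I_k(\alpha)=\sum_{y\in Z\backslash G^{k+1}}
\int_{\Delta_y\times W}\omega_y\wedge\alpha .$$
Terms with $\omega_y=0$ are omitted. By (a), this is a finite sum of integrals
of compactly supported forms. Let $o\in J_0$ be the vertex $e$ in the copy of
$G$ numbered $m+1$.

\begin{lem}\label{stokes}
(1) If $\eta$ is a $Z$-invariant $(2r-1)$-form on $X$ supported in $U$, then
$I(d\eta)=0$.

\noindent (2) If $x\in T$ and $\alpha$ is a closed $2r$-form on $X$ supported
in $U\cap O_x$, then
$$I\Bigl(\sum_{z\in Z}z^*\alpha\Bigr)=\int_{\{o\}\times W}\alpha .$$
\end{lem}
\begin{proof}
(1) Put $L_{-1}=0$ and
$$L_k=\sum_{y\in Z\backslash G^{k+1}}
\int_{\Delta_y\times W}d\omega_y\wedge\eta .$$
Apply Stokes' theorem to $\omega_y\wedge\eta$ on $\Delta_y\times W$ and sum
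over $y\in Z\backslash G^{k+1}$. For $k=0$ there is no boundary. For $k\geq1$
the action of $Z$ on $G^k$ is free, so the integrals over the faces omitting
$y_i$ can be summed first over $y_i\in G$, and then over the orbits of the
remaining entries. By (c), the result is $0$ if $i<k$, and $L_{k-1}$ if $i=k$.
Thus
$$L_k+(-1)^kI_k(d\eta)=L_{k-1}.$$
Summing over $k$ gives $I(d\eta)=-L_m$, which vanishes by (b).

(2) Write $\tilde\alpha=\sum_zz^*\alpha$. In $I_k(\tilde\alpha)$, the sums over
$z$ and over the orbits combine to a sum over $G^{k+1}$. By (\ref{meet}), the
support of $\psi_{y_i}$ misses that of $\alpha$ unless $y_i\in xF\subseteq D$.
Hence
$$I_k(\tilde\alpha)=\sum_{y\in D^{k+1}}
\int_{\Delta_y\times W}\omega_y\wedge\alpha ,$$
and on the support of $\alpha$ the sums in (c) may be taken over $D$. For
$y\in D^{k+1}$, the cone $\Delta_y^+=[o,y_k,\dots,y_0]$ lies in $J_0$. Put
$$M_{-1}=\int_{\{o\}\times W}\alpha,\qquad
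M_k=\sum_{y\in D^{k+1}}\int_{\Delta^+_y\times W}d\omega_y\wedge\alpha .$$
The boundary of $\Delta_y^+$ consists of $\Delta_y$, of
$-[o,y_{k-1},\dots,y_0]$, and of the faces omitting some $y_i$ with $i<k$.
Since $\alpha$ is closed, Stokes' theorem and (c) give
$M_k=I_k(\tilde\alpha)-M_{k-1}$. Taking the alternating sum, we get
$I(\tilde\alpha)=M_{-1}+(-1)^mM_m$, and $M_m=0$ by (b).
\end{proof}

\section{Application to the finite part of K-theory}

In this section, we apply the integral $I$ to Chern--Weil forms and prove
Theorem \ref{trace}. We keep the notation of Section 3.

Suppose that $g$ acts unitarily on a Hilbert space. Let $Q$ be a family of
projections which commute with $g$ and differ from a constant by a function
smooth in the trace norm. Put
$$\ch(Q)=\Tr\bigl(gQ(dQ)^{2r}\bigr).$$
This form is closed: its differential $\Tr(g(dQ)^{2r+1})$ vanishes, since the
involution $2Q-1$ commutes with $g$ and anticommutes with $dQ$. The same holds
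for a homotopy $Q=(Q_s)_{s\in[0,1]}$, with $s$ as an additional variable. Here
the constant may depend on $s$, smoothly in the operator norm, because every
term of $(dQ)^{2r}$ contains a derivative in another direction. Consequently
\begin{equation}\label{trans}
\ch(Q_1)-\ch(Q_0)=d\eta,\qquad
\eta=\int_0^1\iota_{\partial/\partial s}\ch(Q)\,ds .
\end{equation}

We recall the Bott projection. Fix a smooth function
$\theta:[0,\infty)\rightarrow[0,\pi]$ with $0\leq\theta'\leq4$, equal to $0$
near $0$ and to $\pi$ on $[1,\infty)$. The formula
$$u(w)=\Bigl(\cos\theta(|w|),\ \sin\theta(|w|)\frac{w}{|w|}\Bigr)$$
defines a smooth $4$-Lipschitz map from $\mathcal{H}$ to the unit sphere of
$\mathbb{R}\oplus\mathcal{H}$. Let $\gamma$ be the parity operator on the
exterior algebra $\Lambda V$. For $(t,w)\in\mathbb{R}\oplus V$, the operator
$\cl(t,w)=t\gamma+(w\wedge)+(w\wedge)^*$ is self-adjoint, with square
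$t^2+|w|^2$. Hence
$$\beta(w)=\tfrac12\bigl(1+\cl(u(w))\bigr)$$
is a projection on $\Lambda V$, defined whenever $w\in V$ or $|w|\geq1$. For
$|w|\geq1$ it equals $\beta_\infty=\frac12(1-\gamma)$. Whatever the dimension
of $V$, we have
\begin{equation}\label{lip}
\|\beta(w)-\beta(w')\|\leq2|w-w'|,\qquad\beta(gw)=g\beta(w)g^{-1}.
\end{equation}

\begin{lem}\label{bott}
The number $\kappa=\int_{V^g}\ch(\beta)$ is nonzero.
\end{lem}
\begin{proof}
Write $V=V^g\oplus V'$ orthogonally, and let $\beta_0,\gamma_0,\cl_0$ be the
operators defined as above on $\Lambda V^g$. Over $V^g$, the projection $\beta$
is $\beta_0\otimes1$ on $\Lambda V^g\otimes\Lambda^{\rm even}V'$, and
$\gamma_0(1-\beta_0)\gamma_0\otimes1$ on
$\Lambda V^g\otimes\Lambda^{\rm odd}V'$. Since $\Tr((d\beta_0)^{2r})=0$, we get
$$\ch(\beta)=\det(1-g|_{V'})\ 2^{-2r-1}\,
u^*\Tr\bigl(\cl_0(d\cl_0)^{2r}\bigr).$$
The determinant is nonzero. For an orthonormal basis $e_0,\dots,e_{2r}$ of
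$\mathbb{R}\oplus V^g$, the product $\cl_0(e_0)\cdots\cl_0(e_{2r})$ is a
nonzero scalar depending only on the orientation. So
$\Tr(\cl_0(d\cl_0)^{2r})$ is a nonzero multiple of the volume form of $S^{2r}$.
Finally, $u:V^g\cup\{\infty\}\rightarrow S^{2r}$ has degree $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Move the terms with $c_i<0$ to the other side of the relation, and add a large
multiple of $[p_e]$ to both sides. By the definition of $K_0$, the two sides
are then represented by diagonal matrices $P_0$ and $P_1$, with entries among
$0$, $p_e$ and the $p_{g_i}$, which are joined by a smooth path of projections
$P_s\in M_l(C_r^*(G))$. We must show that $\tr_g(P_0)=\tr_g(P_1)$, where
$\tr_g$ is summed over the diagonal entries.

\medskip
\noindent{\it Step 1: choice of scale.}
Represent $C_r^*(G)$ on $\ell^2(G)$ by $\rho(a)\delta_x=\delta_{xa^{-1}}$. We
suppress tensor products with identity operators. Cover the path by finitely
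many balls of radius $1/8$ with centers in $M_l(\mathbb{C}G)$. Let $S$ be a
finite set containing $e$, the supports of these centers, and all
$\langle g_i\rangle$. If $0<\varepsilon<1/4$ is small enough, then for every
Hilbert space $\Lambda$ and every projection $B$ on $\ell^2(G)\otimes\Lambda$,
\begin{equation}\label{comm}
\max_{a\in S}\|[\rho(a),B]\|\leq2\varepsilon\quad\Longrightarrow\quad
\max_s\|[P_s,B]\|<\tfrac12 .
\end{equation}
Multiply a coarse embedding by a small constant, so that
$|f(xa)-f(x)|\leq\varepsilon$ for all $x\in G$ and $a\in S$. Carry out the
construction of Section 3 for this $f$ and the given $g$. Every $f_b$ satisfies
the same inequality, and $S\subseteq F$.

\medskip
\noindent{\it Step 2: the homotopy.}
By (\ref{inV}), we can define for $(b,v)\in X$ a projection
$$B(b,v)=\bigoplus_{x\in G}\beta(v-f_b(x))
\quad\text{on }\ \ell^2(G)\otimes\Lambda V .$$
By (\ref{lip}), it satisfies the hypothesis of (\ref{comm}). So for $P=P_s$ we
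have
$$\|PBP-(PBP)^2\|=\|(1-P)BP\|^2<\tfrac14 ,$$
and $1/2$ is not in the spectrum of $PBP$. Let $\chi$ be the characteristic
function of $(1/2,\infty)$, and put $Q_s=\chi(P_sBP_s)$.

The operator $B_\infty=1\otimes\beta_\infty$ commutes with $P_s$, so
$P_sB_\infty$ is a projection. The difference $B-B_\infty$ vanishes outside
$U$, and has only finitely many nonzero blocks over each simplex. By the Cauchy
integral formula for $\chi$ and the resolvent identity, $Q_s-P_sB_\infty$ is
smooth in the trace norm and vanishes outside $U$.

Let $g$ act on $\ell^2(G)\otimes\Lambda V$ by left translation on the first
factor and by its natural action on the second. By (\ref{equiv}) and
(\ref{lip}), this operator commutes with $B$. It also commutes with $P_s$, and
hence with $Q_s$. For $z\in Z$, left translation by $z$ on the first factor
alone commutes with $g$ and $P_s$, and conjugates $B(b,v)$ into $B(zb,v)$. So
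the forms in (\ref{trans}) are $Z$-invariant. They are supported in $U$,
because $Q$ depends only on $s$ outside $U$. Lemma \ref{stokes} (1) gives
\begin{equation}\label{equal}
I(\ch(Q_0))=I(\ch(Q_1)).
\end{equation}

\medskip
\noindent{\it Step 3: the ends of the path.}
Each side of (\ref{equal}) is a sum over the diagonal entries of $P_0$ or
$P_1$. By Lemma \ref{bott}, it remains to prove that each entry $p_h$ satisfies
\begin{equation}\label{value}
I\bigl(\ch(\chi(p_hBp_h))\bigr)=\kappa\,\tr_g(p_h).
\end{equation}
Put $A=\langle h\rangle\subseteq S\subseteq F$. The range of $\rho(p_h)$ is
$\ell^2(G/A)$. On $\ell^2(G/A)\otimes\Lambda V$, the projection $\chi(p_hBp_h)$
is block diagonal, and its block at $xA$ is
$$q_x(b,v)=\chi\Bigl(\frac1{|A|}\sum_{a\in A}\beta(v-f_b(xa))\Bigr).$$
The operator $g$ permutes the blocks, and only the fixed ones contribute to the
trace. These are the blocks with $x^{-1}gx\in A$. Since
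$q_{zx}(zb,v)=q_x(b,v)$, we obtain
\begin{equation}\label{sum}
\ch(\chi(p_hBp_h))=\frac1{|A|}\sum_{\substack{x\in T\\ x^{-1}gx\in A}}\
\sum_{z\in Z}z^*\ch(q_x).
\end{equation}
For each $x$ in this sum, $\ch(q_x)$ is closed and supported in $U\cap O_x$. By
Lemma \ref{stokes} (2), the value of $I$ on the inner sum is
$\int_{\{o\}\times W}\ch(q_x)$.

We claim that this integral is $\kappa$. Since $xA\subseteq D$, the vectors
$f_o(xa)$ with $a\in A$ lie in $V$ and have norm less than $R-2$. They are
within $\varepsilon$ of each other and are permuted by $g$. Move them linearly
to their mean $w\in V^g$. During this motion, the average in the definition of
$q_x(o,v)$ commutes with $g$, stays within $2\varepsilon<1/2$ of a projection,
and equals $\beta_\infty$ for $|v|\geq R-1$. Applying $\chi$ gives a compactly
supported homotopy from $q_x(o,v)$ to $\beta(v-w)$. The claim follows from
(\ref{trans}) and Stokes' theorem.

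The number of elements $x$ in (\ref{sum}) is the number of conjugates of $g$ in
$A$, which is $|A|\tr_g(p_h)$. This proves (\ref{value}), and completes the
proofs of Theorems \ref{trace} and \ref{main}.
\end{proof}

We remark that $[1]$ has infinite order and lies in the image of $\mu$. So
Theorem \ref{main} also shows that $[1],[p_{g_1}],\dots,[p_{g_n}]$ are
independent, which is the form used in \cite{WY} for positive scalar curvature.
We have not considered the variant for Banach spaces with Property H, which is
mentioned there in a remark.

\begin{thebibliography}{CGM}

\bibitem[AS]{AS} M. F. Atiyah and G. B. Segal, The index of elliptic operators
II, Ann. of Math. 87 (1968), 531--545.

\bibitem[BDH]{BDH} G. Baumslag, E. Dyer and A. Heller, The topology of discrete
groups, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem[BCM]{BCM} A. J. Berrick, I. Chatterji and G. Mislin, From acyclic
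groups to the Bass conjecture for amenable groups, Math. Ann. 329 (2004),
597--621.

\bibitem[CGM]{CGM} A. Connes, M. Gromov and H. Moscovici, Group cohomology with
Lipschitz control and higher signatures, Geom. Funct. Anal. 3 (1993), 1--78.

\bibitem[DG]{DG} M. Dadarlat and E. Guentner, Constructions preserving Hilbert
space uniform embeddability of discrete groups, Trans. Amer. Math. Soc. 355
(2003), 3253--3275.

\bibitem[Go]{Go} S. Gong, Finite part of operator K-theory for groups with
rapid decay, J. Noncommut. Geom. 9 (2015), 697--706.

\bibitem[H]{H} N. Higson, Bivariant K-theory and the Novikov conjecture, Geom.
Funct. Anal. 10 (2000), 563--581.

\bibitem[KY]{KY} G. Kasparov and G. Yu, The Novikov conjecture and geometry of
Banach spaces, Geom. Topol. 16 (2012), 1859--1880.

\bibitem[Ma]{Ma} J. N. Mather, The vanishing of the homology of certain groups
of homeomorphisms, Topology 10 (1971), 297--298.

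\bibitem[Mi]{Mi} J. Milnor, Construction of universal bundles II, Ann. of Math.
63 (1956), 430--436.

\bibitem[Sa]{Sa} S. K. Samurka\c{s}, Bounds for the rank of the finite part of
operator K-theory, arXiv:1705.07378.

\bibitem[STY]{STY} G. Skandalis, J.-L. Tu and G. Yu, The coarse Baum--Connes
conjecture and groupoids, Topology 41 (2002), 807--834.

\bibitem[TY]{TY} G. Tian and G. Yu, Embedding complexity into the universal
Banach space and the strong Novikov conjecture, arXiv:2605.12930.

\bibitem[We]{We} A. Weil, Sur les th\'eor\`emes de de Rham, Comment. Math.
Helv. 26 (1952), 119--145.

\bibitem[WY]{WY} S. Weinberger and G. Yu, Finite part of operator K-theory for
groups finitely embeddable into Hilbert space and the degree of nonrigidity of
manifolds, Geom. Topol. 19 (2015), 2767--2799; arXiv:1308.4744.

\bibitem[Y]{Y} G. Yu, The coarse Baum--Connes conjecture for spaces which admit
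a uniform embedding into Hilbert space, Invent. Math. 139 (2000), 201--240.

\end{thebibliography}

\end{document}
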